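\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Weak localization of a transmitted pulse from the diffusion time
to beyond the Heisenberg time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain in closed form the average pulsed transmission through a
diffusive waveguide with time-reversal symmetry. The formula includes
the absolute prefactor. Its relative error is of order $1/g$, where $g$
is the dimensionless conductance, uniformly from times long compared
with the diffusion time $t_D$ up to any fixed multiple of the Heisenberg
time $t_H$. It determines the time-dependent diffusion coefficient $D(t)$
through order $1/g$ over this whole range. The fall of $D(t)$ is not
linear. Its slope starts at half the usually quoted value and doubles
around $t=\sqrt{t_Dt_H}$, after which $D(t)$ follows an explicit
expression in elliptic integrals into the log-normal tail.
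\end{abstract}

\maketitle

Weak localization (WL) is the suppression of wave transport by
interference between a closed scattering path and its time reverse
\cite{Book}. A pulsed measurement selects paths by their time of flight,
and so shows how WL builds up. In a sample of length $L$ with diffusion
coefficient $D_0$, diffusion theory predicts that the average
transmission $T(t)$ decays as $e^{-t/t_D}$, with $t_D=L^2/\pi^2D_0$.
Microwave experiments found a slower decay, described by
$D(t)=-D_0t_D\,d\ln T/dt$ \cite{Chabanov}. Cheung \textit{et al.}
\cite{Cheung} solved a self-consistent Bethe-Salpeter equation
numerically and fitted the result to $D(t)/D_0=A-2Bt/t_H$. Here
$t_H=\pi^2gt_D$ is the Heisenberg time, which we define with an extra
factor $\pi^2$ relative to their Letter. They found
$A=1-0.27/g-0.17/g^2$, and $B\to1$ for large $g$ and long samples, which
is Mirlin's slope \cite{Mirlin}. Skipetrov and van Tiggelen made the
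self-consistent diffusion coefficient position dependent and found $A>1$
\cite{SvT04,SvT06}, but their theory does not extend past $t_H$. At such
times the saddle point of Muzykantskii and Khmelnitskii (MK) gives the
exponent of the decay \cite{MK,Mirlin}. An intermediate scale,
$t_q=\sqrt{t_Dt_H}$, is known from open chaotic systems
\cite{Casati,Savin}, and Frahm derived the leading scaling function of
the survival probability on that scale \cite{Frahm}. To our knowledge,
the prefactor of the MK exponential has not been found, and no controlled
expression for $T(t)$ covers all of these regimes.

In this Letter, we derive such an expression. Let
\begin{equation}
u=\frac{4t}{t_H},\qquad X=\frac{t^2}{t_q^2}=\frac{\pi^2gu^2}{16}.
\end{equation}
Let $K(m)$ and $E(m)$ be the complete elliptic integrals with parameter
$0<m<1$, and define $m$, $\kappa$ and $H$ by
\begin{gather}
u=\frac{2E}{(1-m)K}-2,\qquad \kappa=2K\sqrt{1-m},\nonumber\\
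H=mK^2-(K-E)^2 .\label{par}
\end{gather}
Our main result is
\begin{equation}
T(t)=\frac{\kappa^2}{\pi^2t_D}
\sqrt{\frac{\pi g\kappa}{2H\sin\kappa}}\;e^{-2gK(K-E)}\,F,
\label{main}
\end{equation}
where
\begin{multline}
F=\sqrt{\frac{8X}{\pi}}\int_0^{3/4}\!dz\,e^{-2Xz}
\Big[\big(1+\tfrac34uz\big)\rho(z)\\
-\tfrac{9}{16}\,u\,(4z-1)_+\Big],\label{F}
\end{multline}
$(x)_+=\max(x,0)$, and
\begin{equation}
\rho(z)=\frac{1}{2(1-z)}\times
\begin{cases}z^{-1/2},&0<z<\frac14,\\
3-4z,&\frac14<z<\frac34 .\end{cases}\label{rho}
\end{equation}
The relative error of Eq.~(\ref{main}) is $O(1/g)$, uniformly up to any
fixed value of $t/t_H$. Higher diffusion modes, which are exponentially
small in $t/t_D$, are omitted throughout. The exponential in
Eq.~(\ref{main}) is that of MK, and $F$ at $u=0$ contains the
random-matrix scaling function of Ref.~\cite{Frahm}. The prefactor, the
term of $F$ linear in $u$, and the uniform error estimate are new. They
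are what is needed to fix $D(t)$ through order $1/g$ at all times.

We consider a lossless quasi-1D waveguide with open ends, $N$ modes and
mean free path $\ell$, in the limit $N,L/\ell\to\infty$ at fixed
$g=4N\ell/3L$. The transmission is summed over incident and outgoing
modes. Position $s$ is measured in units of $L$. With $\alpha=g/4$,
\begin{equation}
T(t)=\frac{1}{\pi^2t_D}\int\frac{d\gamma}{2\pi i}\,
e^{\alpha\gamma u}\,\hat T(\gamma),\label{inv}
\end{equation}
where $\hat T$ is the correlator of the transmission matrix at frequency
shift $\omega$, and $\gamma=-i\omega L^2/D_0\equiv-\kappa^2$. Our
starting point is its standard representation in the supersymmetric
$\sigma$ model of the orthogonal class \cite{Efetov,MMZ},
\begin{gather}
\hat T=4\,\partial_x\partial_{x'}\,
{\cal G}_1(Q_x,Q_{x'})\big|_{x=x'=0},\label{model}\\
{\cal G}_l=\int\!{\cal D}Q\,\exp\Big\{-\alpha\!\int_0^l\!ds\,
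\big[\tfrac12\|Q'\|^2+\gamma V(Q)\big]\Big\}.\nonumber
\end{gather}
The arguments of ${\cal G}_l$ are the end points of the path. The point
$Q_x$ lies at a distance $x$ from the origin $\Lambda$ along a fixed
commuting direction. The factor 4 reproduces the diffusion result
$\hat T=g\kappa/\sin\kappa$. The manifold has eight commuting and eight
anticommuting coordinates. In terms of its radial angles,
$V=\cosh\theta_1+\cosh\theta_2-2\cosh\theta_3$, and the radial part of
$\|Q'\|^2$ is $\theta_1'^2+\theta_2'^2-2\theta_3'^2$. The compact angle
$\theta_3$ is imaginary.

A direct expansion in $1/g$ fails at long times because the sample has a
soft mode at $\kappa=\pi$. Half of the sample has none until
$\kappa=2\pi$. We therefore cut the path at its midpoint,
\begin{equation}
{\cal G}_1(Q_x,Q_{x'})=\int dQ\,{\cal G}_{1/2}(Q_x,Q)\,
{\cal G}_{1/2}(Q_{x'},Q),
\end{equation}
and use the Van Vleck formula \cite{DeWitt} for each half,
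\begin{equation}
{\cal G}_{1/2}=\Big[{\rm Sdet}\frac{\partial P}{\partial Q}\Big]^{1/2}
e^{-\alpha{\cal W}}\,[1+O(1/g)].\label{VV}
\end{equation}
Here $\alpha{\cal W}$ is the action of the classical path and $P$ is its
initial velocity, so that $\partial_x{\cal W}=-P_x$. No power of $\alpha$
appears because the superdimension is zero. The two square roots combine
into the Jacobian of the substitution $Q\to P$, as in the initial-value
representation of semiclassical dynamics \cite{Miller}. Thus
\begin{equation}
\hat T\simeq4\alpha^2\int dP\,P_x^2\,e^{-2\alpha{\cal W}(P)},
\label{flat}
\end{equation}
with a \emph{flat} measure. The terms dropped from
$\partial_x{\cal G}_{1/2}$ are smooth in $P$ and $\gamma$, and covariant
under the rotations that fix $\Lambda$. They therefore multiply each
radial component of $P$ by $1+O(1/g)$. This holds as long as the half
path has no conjugate point, which we verify below.

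Every path leaving $\Lambda$ is a rotation of a radial one, whose angles
separately obey
\begin{equation}
\theta''+\kappa^2\sinh\theta=0,\quad\theta(0)=0,\quad\theta'(0)=p .
\label{eom}
\end{equation}
With $w=p^2$, and $w_3=-v\le0$ for the compact angle,
\begin{gather}
{\cal W}=W(w_1)+W(w_2)-2W(-v),\nonumber\\
W=\int_0^{1/2}\!ds\,\big[\tfrac12\theta'^2-\kappa^2(\cosh\theta-1)\big].
\end{gather}
The angular integrals in Eq.~(\ref{flat}) are the small-angle limit of
those done by Verbaarschot, Weidenm\"uller and Zirnbauer for an
off-diagonal $S$-matrix element \cite{VWZ}. They give
\begin{equation}
\hat T\simeq\frac{g^2}{32}\int_0^\infty
\frac{dw_1dw_2dv\;v\,|w_1-w_2|\,r\,e^{-2\alpha{\cal W}}}
{\sqrt{w_1w_2}\,(w_1+v)^2(w_2+v)^2},\label{three}
\end{equation}
where $r=w_1+w_2+2v$.

To separate the overall scale, put $w_i=r\hat w_i$, $v=r\hat v$, and
\begin{equation}
y=\hat w_1^2+\hat w_2^2-2\hat v^2\equiv1-2z .
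\end{equation}
Then $\Delta\equiv\hat w_1\hat w_2=z-2\hat v+\hat v^2$ and
$(\hat w_1+\hat v)(\hat w_2+\hat v)=z-\hat v$.
Equation~(\ref{three}) becomes
\begin{gather}
\hat T\simeq\frac{g^2}{8}\int_0^\infty\!dr\,
\langle e^{-2\alpha{\cal W}}\rangle,\label{avg}\\
\langle\,\cdots\rangle=\int_0^{3/4}\!dz
\int_{(z-1/4)_+}^{1-\sqrt{1-z}}
\frac{\hat v\,d\hat v\;(\cdots)}{2\sqrt\Delta\,(z-\hat v)^2}.\nonumber
\end{gather}
The weight is the $\hat v$ derivative of
$-\sqrt\Delta/[2(1-z)(z-\hat v)]$, so $z$ is distributed according to
Eq.~(\ref{rho}). In particular,
\begin{equation}
\langle1\rangle=1,\qquad\langle y\rangle=\tfrac12,\qquad
\langle y^2\rangle=\tfrac5{12}.\label{mom}
\end{equation}
We will also need $W$ at small $w$. Equation~(\ref{eom}) gives
\[
\theta=\frac p\kappa\sin\kappa s
+\frac{p^3(12\kappa s\cos\kappa s-9\sin\kappa s-\sin3\kappa s)}
{192\kappa^3}+\cdots.
\]
Using $\partial_pW=\theta'\,\partial_p\theta|_{s=1/2}$, we find
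$2W=c_1w+c_2w^2+\cdots$, with
\begin{align}
c_1&=\frac{\sin\kappa}{2\kappa},\nonumber\\
c_2&=\frac{\kappa(1+2\cos\kappa)-(2+\cos\kappa)\sin\kappa}{64\kappa^3}.
\label{c12}
\end{align}
Keeping only $c_1$ in Eq.~(\ref{avg}) returns $g\kappa/\sin\kappa$, which
confirms the constant in Eq.~(\ref{three}).

We first consider fixed $u>0$ and $g\to\infty$. The $\gamma$ integral in
Eq.~(\ref{inv}) imposes the constraint $\int_0^1V\,ds=u$. Under this
constraint the path integral converges, and its expansion is determined
by the neighborhood of the paths that minimize
$\frac12\int\|Q'\|^2ds$. The solution of Eq.~(\ref{eom}) is
\begin{equation}
\sinh\frac\theta2=\sqrt m\,
{\rm sd}\Big(\frac{\kappa s}{\sqrt{1-m}}\Big|m\Big),\quad
m=\frac{p^2}{p^2+4\kappa^2}.
\end{equation}
Its first maximum is at $s_0=K\sqrt{1-m}/\kappa$. The nodeless MK
solution has $s_0=1/2$. Together with $u=\int_0^1(\cosh\theta-1)ds$, this
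gives Eq.~(\ref{par}) and
\begin{equation}
S(u)\equiv\tfrac12\!\int_0^1\!\theta'^2ds=\tfrac12p^2-\kappa^2u
=8K(K-E).\label{S}
\end{equation}
The standard derivatives of $K$ and $E$ yield $dS/du=\kappa^2$ and
\begin{gather}
\frac{du}{dm}=\frac{H}{m(1-m)^2K^2},\qquad
\frac{dH}{dm}=\frac{E^2}{1-m},\nonumber\\
\frac{d\kappa^2}{dm}=-\frac{4K(K-E)}{m}.\label{der}
\end{gather}
Hence $H>0$, the map $m\mapsto u$ is one to one, and $S$ is strictly
concave with $S'(0)=\pi^2$.

A noncompact angle that carries a share $u_i$ of the constraint costs at
least $S(u_i)$. The compact angle costs at least $\pi^2$ times its share,
by $1-\cos\vartheta\le\vartheta^2/2$ and Wirtinger's inequality. By
concavity, the minimum is reached only when a single noncompact angle
carries all of $u$. The Jacobi fields of this path are
$\partial_p\theta$, $\sinh(\theta/2)$ and $\sin\kappa s$. All are
positive for $0<s\le1/2$, which justifies Eq.~(\ref{VV}).

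There are two equivalent minima in Eq.~(\ref{three}). Near the one with
$w_1=p^2$ finite, $w_2$ and $v$ are of order $1/g$. Putting
$\eta=w_2/(w_2+v)$, their integral is
\begin{multline}
\int\frac{v\,dw_2\,dv}{\sqrt{w_2}\,(w_2+v)^2}\,
e^{-\alpha c_1(w_2+2v)}\\
=\sqrt{\frac{\pi}{\alpha c_1}}\int_0^1
\frac{(1-\eta)\,d\eta}{\sqrt{\eta(2-\eta)}}
=\sqrt{\frac{\pi}{\alpha c_1}} .
\end{multline}
The remaining exponent, $\alpha(\gamma u-2W)$, is stationary at $W_p=0$
and $2W_\gamma=u$, where subscripts denote derivatives. Along this branch
$4(W_{p\gamma}^2-W_{pp}W_{\gamma\gamma})=-2W_{pp}\,du/d\gamma$. Gaussian
integration over $p$ and $\gamma$ therefore gives
\begin{equation}
T\simeq\frac{g^2}{8\pi^2t_D}\sqrt{\frac{\pi}{\alpha c_1}}\;
\frac{e^{-\alpha S}}{\alpha\sqrt{-2W_{pp}\,du/d\gamma}}.\label{gauss}
\end{equation}
At the turning point, energy conservation gives
$\partial_p\theta=p/(\kappa^2\sinh\theta)$, while $\theta'(s_0)=0$ gives
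$\partial_p\theta'=\kappa^2\sinh\theta\,\partial_ps_0$. Their product is
\begin{equation}
W_{pp}=p\,\partial_ps_0=-\frac{K-E}{2K}.
\end{equation}
By Eq.~(\ref{der}), $-2W_{pp}\,du/d\gamma=4H/\kappa^4$. Thus
Eq.~(\ref{gauss}) is Eq.~(\ref{main}) with $F=1$. Since Eq.~(\ref{F})
gives $F=1+O(1/g)$ here, the result is established for $u$ bounded away
from zero.

We next consider small $u$, where $c_1\to0$ and the average in
Eq.~(\ref{avg}) must be kept exactly. Put $\gamma=-\pi^2(1-\epsilon)$,
$r=4\pi^2\xi$, and $y_3=\hat w_1^3+\hat w_2^3+2\hat v^3$. To third order
in $\epsilon$ and $\xi$, Eq.~(\ref{c12}) gives
\begin{equation}
\frac{2{\cal W}}{\pi^2}=\epsilon\xi-\tfrac14y\xi^2
+\tfrac34\epsilon^2\xi-\tfrac38y\epsilon\xi^2+c\,y_3\xi^3 ,
\label{cubic}
\end{equation}
where $c$ is a constant. At fixed $(z,\hat v)$, the exponent
$\alpha(\gamma u-2{\cal W})$ is stationary at $\xi\simeq u$ and
$\epsilon\simeq yu/2$. Its value there is
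$-\alpha\pi^2(u-\frac14yu^2+c\,y_3u^3+\cdots)$. For $y=y_3=1$ this must
agree with the expansion of Eq.~(\ref{S}),
$S=\pi^2(u-\frac14u^2+\frac3{32}u^3+\cdots)$, so $c=3/32$.

The Hessian determinant of Eq.~(\ref{cubic}) at this point is
$-(1+\frac34uy)+O(u^2)$, which does not vanish as $u\to0$. The saddle is
therefore a smooth function of $(u,\hat w_i)$ down to $u=0$, and the
corrections to the Gaussian integral are uniformly $O(1/g)$. We obtain
\begin{gather}
T=\frac{2g}{t_D}\,e^{-t/t_D}\,\langle a\,e^{X\phi}\rangle\,[1+O(1/g)],
\label{small}\\
a=1-\tfrac38uy+O(u^2),\quad \phi=y-\tfrac38uy_3+O(u^2),\nonumber
\end{gather}
with $a$ and $\phi$ smooth. Since the weight is positive, the relative
error of the integrand carries over to the average.

For small $u$, $\phi$ has nondegenerate boundary maxima at the two
corners $z=0$. The leading large-$X$ term of Eq.~(\ref{small}) comes from
these corners and is Eq.~(\ref{gauss}), because it is the same integral
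done in a different order. Let ${\cal F}(u,X)$ be the ratio of
$\langle ae^{X\phi}\rangle$ to this leading term. By Watson's lemma,
${\cal F}=1+O(1/X)$ with coefficients smooth in $u$. For bounded $X$,
${\cal F}/\sqrt X$ is smooth and positive. It follows that
$\partial_u^2{\cal F}/{\cal F}=O[1/(1+X)]$. Truncating ${\cal F}$ after
the term linear in $u$ thus causes a relative error of order
\begin{equation}
\frac{u^2}{1+X}\le\frac{16}{\pi^2g},
\end{equation}
uniformly in time.

It remains to evaluate the truncation. Eliminating $\hat w_{1,2}$ gives
$y_3=1-3z(1-z)-3(z-\hat v)^2$. The leading large-$X$ term of the average
is then $\sqrt{\pi/8X}\,e^X[1-\frac38u(X+\frac14)]$ to first order in
$u$. Hence, to this order,
\begin{gather}
{\cal F}=\sqrt{\frac{8X}{\pi}}\int dz\,e^{-2Xz}
\Big\{\rho-\tfrac38u\big[(\tfrac34-2z)\rho-Xh\big]\Big\},\nonumber\\
h=3z(1-z)\rho+\tfrac32I,\qquad
I=\int\frac{\hat v\,d\hat v}{\sqrt\Delta}.
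\end{gather}
Here $I={\rm artanh}\sqrt z-\sqrt z$ for $z<1/4$, and
$I=\ln(2\sqrt{1-z})+z-\frac34$ for $z>1/4$. The function $h$ is
continuous and vanishes at both ends, so integration by parts replaces
$Xh$ with $h'/2$. On each interval,
\begin{equation}
(\tfrac34-2z)\rho-\tfrac12h'=-2z\rho+\tfrac32(4z-1)_+ .
\end{equation}
This gives Eq.~(\ref{F}) and completes the derivation of
Eq.~(\ref{main}).

We now turn to $D(t)$. The error in $\ln T$ is $1/g$ times a function of
$u$ and $X$, and
$t_D\partial_t=(4/\pi^2g)\partial_u+(2/\pi)\sqrt{X/g}\,\partial_X$. The
error in $D/D_0$ is therefore $O(g^{-3/2})$ at worst. For bounded $X$,
Eq.~(\ref{small}) gives $D/D_0=A-2Bt/t_H$, with
\begin{equation}
B=\frac{C'(X)}{C(X)},\quad
A=1+\frac{3}{2\pi^2g}(1+2X\partial_X)\frac{G}{C},\label{AB}
\end{equation}
where $C=\langle e^{Xy}\rangle$ and
$G=\langle(y+Xy_3)e^{Xy}\rangle$. For $t\ll t_q$, Eq.~(\ref{mom}) yields
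\begin{equation}
A\simeq1+\frac{3}{4\pi^2g},\qquad B=\frac12+\frac X6+\cdots.
\label{early}
\end{equation}
Since $dB/dX$ is a variance, $B$ rises monotonically, and it approaches
$1-1/2X$ for large $X$. Mirlin's slope thus holds only for
$t_q\ll t\ll t_H$. For a sample with $g=5.5$ \cite{Chabanov}, $t_q$ is
already about $7t_D$.

At fixed $t/t_H$, Eqs.~(\ref{main}) and (\ref{der}) give
\begin{multline}
\frac{D(t)}{D_0}=\frac{\kappa^2}{\pi^2}\bigg\{1+\frac1g
\bigg[\frac{(K-E)(5-\kappa\cot\kappa)}{4KH}\\
+\frac{mE^2}{2H^2}\bigg]\bigg\}+O(g^{-2}).\label{late}
\end{multline}
For small $m$ this reduces to $1-2t/t_H+t_D/t$, which matches
Eq.~(\ref{AB}). For $m\to1$ it gives
$D/D_0\simeq g(t_D/t)\ln(t/t_H)$, the rate of the log-normal decay
\cite{MK}.

Equation~(\ref{early}) can be checked independently with the local WL
correction $\delta D(s)/D_0=-(2/g)\sum_qY_q(s)$ \cite{Tian}. Here $q^2$
runs over the Neumann eigenvalues of the cross section, and
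$Y_q=\sum_{n\ge1}2\sin^2(n\pi s)/(n^2\pi^2+q^2L^2-\kappa^2)$. To first
order,
\begin{equation}
\delta\hat T=-\frac{2\kappa^2}{\sin^2\kappa}\sum_q\int_0^1\!ds\,
Y_q\cos\kappa s\,\cos\kappa(1-s).\label{pert}
\end{equation}
The quasi-1D term $q=0$ (see also Ref.~\cite{Brouwer}) equals
\[
\frac{\kappa\cos2\kappa-\sin\kappa\cos\kappa}{4\sin^3\kappa}
=\frac{2}{\pi^2\epsilon^3}-\frac{3}{2\pi^2\epsilon^2}+O(\epsilon^{-1}).
\]
It takes the known static value $-1/3$ at $\kappa=0$. Its poles give
$\delta T/T=X/2-3t/4t_H+{\rm const}$, in agreement with
Eq.~(\ref{early}).

This check also explains why earlier theories found $B=1$ at short
times. The initial slope is the overlap of the return probability,
$2\sin^2\pi s$, with the squared current, $2\cos^2\pi s$, and this
overlap is $1/2$. Averaging the return probability over the sample, as in
Ref.~\cite{Cheung}, replaces it by 1. References~\cite{SvT04,SvT06} keep
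the position dependence, but use $4/g$ in place of $2/g$ in $\delta D$,
which would make the static correction $-2/3$. With that factor adjusted,
their first-order result coincides with Eq.~(\ref{early}) at $X=0$.

Finally, Eq.~(\ref{pert}) describes the crossover to a slab, although
only to first order in WL. For $qL\ll1$ and small $\epsilon$, its $n=1$
terms are $2/[\pi^2\epsilon^2(\epsilon+D_0q^2t_D)]$. The remaining
contributions shift $D$ by a cutoff-dependent constant or are smaller by
$t_D/t$. Therefore
\begin{equation}
\frac{dD}{dt}\simeq-\frac{D_0}{t_H}\sum_qe^{-D_0q^2t}.
\end{equation}
For a cylinder of radius $R$, the sum is 1 when $D_0t\gg R^2$ and
$R^2/4D_0t$ when $D_0t\ll R^2$. With $g=(kR)^2\ell/3L$, where $k$ is the
wave number, $D(t)/D_0$ in a slab drifts as $-(3/4k^2\ell L)\ln t$. This
is consistent with the weak time dependence found numerically in
Ref.~\cite{SvT3D}.

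In conclusion, cutting the sample at its midpoint reduces the $\sigma$
model of an open waveguide to a flat integral over the boundary current.
This gives the pulsed transmission in closed form, with one error
estimate covering the perturbative regime, the crossover at $t_q$, and
times beyond $t_H$. Equations~(\ref{AB}) and (\ref{late}) replace the
fitted linear law for $D(t)$. They are asymptotic results for large $g$
in the $\sigma$ model. They do not include corrections in $\ell/L$, and
they do not describe strongly localized samples.

\end{document}
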